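# A short proof of the evolution of states in the continuum migration model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kondratiev and Kozitsky proved that the correlation hierarchy of an infinite population with immigration and competition has a unique global solution, and that this solution describes sub-Poissonian states. We give a short proof under the same hypotheses. One first-moment count constructs the population for all times, and one iterated inequality gives both uniqueness and continuity. We also reprove their uniform moment bounds. Finally, we show that their pointwise bounds on correlation functions, left unproved after a published correction, are false in general but true under a mild condition.

## 1. Setting and results

Let $X=\mathbb R^d$. Throughout, $a,b,m:X\to[0,\infty)$ are bounded and continuous, and $\langle a\rangle=\int a<\infty$. We write $\|\cdot\|$ for the $L^\infty$ norm. A *state* is the law of a random locally finite set $\gamma\subset X$, and $N_\Lambda(\gamma)=|\gamma\cap\Lambda|$. The model has generator

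$$
LF(\gamma)=\int b(x)[F(\gamma\cup x)-F(\gamma)]\,dx+\sum_{x\in\gamma}\Big(m(x)+\sum_{y\in\gamma\setminus x}a(x-y)\Big)[F(\gamma\setminus x)-F(\gamma)].
$$

Let $\gamma^{[n]}$ be the set of ordered tuples $\mathbf x=(x_1,\dots,x_n)$ of distinct points of $\gamma$. The *correlation functions* of a state are defined by $k^{(0)}=1$ and

$$
\mathbb E\sum_{\mathbf x\in\gamma^{[n]}}f(\mathbf x)=\int_{X^n}f\,k^{(n)}\qquad(f\ge0).
$$

We omit the superscript when the argument determines it. We write $\mathbf x_I$ for the subtuple indexed by $I\subset\{1,\dots,n\}$, and $\mathbf x^i$ for $\mathbf x$ with $x_i$ removed.

Let $\mathcal K_R$ be the Banach space of sequences of symmetric functions $k^{(n)}\in L^\infty(X^n)$ with

$$
\|k\|_R=\sup_{n\ge0}R^{-n}\|k^{(n)}\|<\infty .
$$

In the notation of [1], $R=e^\vartheta$. Give $\mathcal K=\bigcup_{R>0}\mathcal K_R$ the locally convex inductive topology. A state is *sub-Poissonian* if its correlation functions form an element of $\mathcal K$.

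The *correlation hierarchy* is

$$
\dot k_t=L^\Delta k_t,\qquad L^\Delta k=-Vk+Ak, \tag{1}
$$

where

$$
\begin{aligned}
V(\mathbf x)&=\sum_i m(x_i)+\sum_{i\ne j}a(x_i-x_j),\\
(Ak)(\mathbf x)&=\sum_i b(x_i)k(\mathbf x^i)-\sum_i\int a(x_i-y)\,k(\mathbf x,y)\,dy .
\end{aligned}
$$

Formula (2.10) of [1] has $a(y-x_i)$ in the last integral. Reflecting $a$ exchanges the two conventions and preserves $V$, so both are covered.

Clearly $\|(L^\Delta k)^{(n)}\|\le c_R\,n^2R^n\|k\|_R$ for a constant $c_R$. Hence $L^\Delta:\mathcal K_R\to\mathcal K_{2R}$ is bounded.

The main theorem is [1, Theorem 2.4]. We include in it the continuity assertion of [1, Theorem 2.5].

**Theorem 1.** *Let $\mu_0$ be a state with correlation functions $k_0\in\mathcal K_{R_0}$.*

1. *Equation (1) has exactly one continuously differentiable solution $[0,\infty)\to\mathcal K$ starting at $k_0$.*
2. *Each $k_t$ is the sequence of correlation functions of a unique state $\mu_t$, which is sub-Poissonian.*
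3. *With $\psi_t=e^{-mt}$ and $\phi_t=b\int_0^te^{-ms}ds$, we have almost everywhere*
$$
0\le k_t(\mathbf x)\le\sum_I k_0(\mathbf x_I)\prod_{i\in I}\psi_t(x_i)\prod_{i\notin I}\phi_t(x_i). \tag{2}
$$
*If $m\ge m_*>0$, then $k_t\in\mathcal K_{R_*}$ for all $t$, where $R_*=\max(R_0,\|b\|/m_*)$.*
4. *If all $k_0^{(n)}$ are continuous, then so are all $k_t^{(n)}$.*

Part 2 includes the assertions $k_t(\emptyset)=1$ and $k_t\in\mathcal K^\star$ of [1]. The latter says that certain nonnegative observables have nonnegative expectation.

**Theorem 2.** *If $a(0)>0$, then $\sup_{t\ge0}\mu_t(N_\Lambda^n)<\infty$ for every $n$ and every compact $\Lambda$, uniformly over translates of $\Lambda$.*

This is the moment bound of [1, Theorem 2.5]. The hypothesis $a(0)>0$ is not in the arXiv statement, but the proof there uses it in (4.2). It cannot be omitted. If $a$ vanishes near $0$, $b\not\equiv0$ has small support, $m=0$ and the initial population is empty, then nobody ever dies.

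The remaining assertion of [1, Theorem 2.5] is that $k_t^{(1)}$ and $k_t^{(2)}$ are bounded uniformly in time and space. This is false even when $a(0)>0$. To state a correct version, fix $r,\alpha>0$ such that $a(z)\ge\alpha$ for $|z|\le2r$. Let $B_x$ be the ball of radius $r$ about $x$, and put

$$
h(x)=m(x)+\Big(\int_{B_x}\sqrt{b(y)}\,dy\Big)^2 .
$$

**Theorem 3.**

1. *Suppose that $a(0)>0$ and that $b\le Mh$ on a Borel set $S$, for some constant $M$. Then $\sup_t\|k_t^{(n)}\|_{L^\infty(S^n)}<\infty$ for every $n$. The condition holds for every compact $S$. It holds for $S=X$ if $b$ is bounded away from zero, periodic, or compactly supported.*
2. *In every dimension there are $a,b,m$ with $a(0)>0$ such that, starting from the empty population, $\|k_t^{(1)}\|\ge ct$ and $\|k_t^{(2)}\|\ge c^2t^2$ for some $c>0$ and all $t$.*

### Earlier work and what is new

Finkelshtein and Kondratiev [5] obtained a first-moment bound under extra conditions on $a$, assuming that the evolution exists.

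To my knowledge, the only earlier proof of Theorem 1 in this generality is that of [1]. It solves (1) for a short time and then shows that the solution comes from a state. This takes:

- a predual evolution and a Gaussian cutoff;
- two semigroups obtained from the Thieme–Voigt theorem, and a further auxiliary evolution;
- several passages to the limit and an existence theorem for the moment problem;
- a continuation argument.

Uniqueness and continuity are referred to other papers. The later work of Kozitsky and Röckner [4] on this model uses the result of [1] as an ingredient. The correction [2] repairs an estimate in [1] and states that Theorem 2.5 is proved except for the pointwise bounds.

We construct the population first, so none of the listed steps is needed. Positivity is automatic, and (2) expresses an inclusion of sets.

The description by particles shooting at each other is due to Baccelli, Mathieu and Norros [3]. They treat constant $b$, $m=0$ and radial $a$, justify the construction by continuum percolation, and derive balance equations for factorial moments. We replace percolation by a count of time-ordered chains, which applies directly to every sub-Poissonian initial state. Such counts are familiar from graphical constructions and from the study of descending chains [6]. The iteration in Step 4 is an elementary form of Ovsyannikov's argument; see [7].

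What is new is the resulting proof of Theorem 1, which occupies Section 2, and Theorem 3.

### Standard tools

We use the following textbook facts [8, 9].

- A Poisson process of density $\rho$ has correlation functions $\prod_i\rho(x_i)$. Independent thinning with retention probability $\psi$ multiplies correlation functions by $\prod_i\psi(x_i)$. An independent union has correlation functions $\sum_I k'(\mathbf x_I)k''(\mathbf x_{I^c})$.
- The Laplace functional determines a state.
- *Compensation formula.* Let events $(t_i,e_i)$ have intensity $\nu_t(de)\,dt$, and let $H$ be predictable with $\mathbb E\int_0^T\!\int|H|\,d\nu_t\,dt<\infty$. Then $\sum_{t_i\le t}H(t_i,e_i)-\int_0^t\!\int H\,d\nu_s\,ds$ is a martingale on $[0,T]$.

## 2. Proof of Theorem 1

### Step 1. The population

Take $\gamma_0$ with law $\mu_0$, and an independent Poisson process of immigrants on $X\times(0,\infty)$ with intensity $b(x)\,dx\,dt$. All positions are almost surely distinct, so we name particles by their positions. Let $\xi_t$ consist of $\gamma_0$ and the immigrants born by time $t$. With $C=\|k_0\|_{R_0}$ and $R_t=R_0+\|b\|t$, the union formula gives

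$$
k_{\xi_t}^{(n)}\le CR_t^n. \tag{3}
$$

Given the particles, attach independent Poisson clocks to them.

- Each $x$ has its *own clock*, of rate $m(x)$, running from its birth.
- Each ordered pair $x\ne y$ has a clock of rate $a(x-y)$, running once both are born. When it rings, $y$ *shoots at* $x$.

Almost surely no two rings or immigrations are simultaneous. The rule is:

> A particle lives from its birth until its own clock rings or a living particle shoots at it.

To decide whether $x$ is alive at time $T$, we ask, for each shot at $x$, whether the shooter was then alive. That depends on strictly earlier shots at the shooter, and so on. We show that this recursion terminates.

A *chain* of length $n$ consists of distinct particles $x_0,\dots,x_n\in\xi_T$ and times $T\ge s_1>\dots>s_n>0$ such that $x_i$ shoots at $x_{i-1}$ at time $s_i$. By (3), the expected number of such chains with $x_0$ in a bounded set $\Lambda$ is at most

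$$
CR_T^{n+1}\frac{T^n}{n!}\int_{\Lambda\times X^n}\prod_{i=1}^na(x_{i-1}-x_i)\,dx_0\cdots dx_n
=CR_T|\Lambda|\,\frac{(R_T\langle a\rangle T)^n}{n!}.
$$

This is summable in $n$. So almost surely, for every $x$ and $T$, only finitely many chains start at $x$.

Every particle consulted by the recursion is the endpoint of one of these chains, because erasing loops keeps the times decreasing. These finitely many particles exchange finitely many shots by time $T$. Hence the recursion terminates.

The rule therefore determines the set $\gamma_t\subset\xi_t$ of living particles for all $t\geq0$. It is measurable with respect to the $\sigma$-field $\mathcal F_t$ generated by $\gamma_0$ and the births and rings up to time $t$. Let $\mu_t$ be its law.

### Step 2. The bound

The set $\gamma_t$ is contained in the set of particles of $\xi_t$ whose own clock has not yet rung. This larger set is the union of a $\psi_t$-thinning of $\gamma_0$ and an independent Poisson process of density $\phi_t$. Its correlation functions are the right side of (2). By the Radon–Nikodym theorem, $\gamma_t$ has correlation functions $k_t$, and they satisfy (2).

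In particular,

$$
k_t(\mathbf x)\le C\prod_i\big(R_0\psi_t(x_i)+\phi_t(x_i)\big).
$$

Each factor is at most $R_t$, so $\mu_t$ is sub-Poissonian. If $m\ge m_*$, each factor is at most $R_0\psi_t+(1-\psi_t)\|b\|/m_*\le R_*$.

For bounded, compactly supported $\theta$, any state with correlation functions $k_t$ satisfies

$$
\mathbb E\prod_{x\in\gamma}(1+\theta(x))=\sum_{n\ge0}\frac1{n!}\int k_t^{(n)}\theta^{\otimes n},
$$

since the series converges absolutely. Thus $k_t$ determines the Laplace functional, and hence the state.

### Step 3. The hierarchy

Let $f$ be a bounded Borel function vanishing outside $\Lambda^n$, with $\Lambda$ bounded. Put $F(\gamma)=\sum_{\mathbf x\in\gamma^{[n]}}f(\mathbf x)$ and $N=|\xi_T\cap\Lambda|$.

On $[0,T]$, the process $F(\gamma_t)$ changes only through finitely many jumps, each of size at most $2\|f\|N^n$. The births and rings that can cause a jump have total rate at most

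$$
\|b\||\Lambda|+\|m\|N+\sum_{(x,y)\in\xi_T^{[2]}}\mathbf 1_\Lambda(x)\,a(x-y).
$$

The product of these two bounds is integrable by (3). Indeed, expand it into sums over distinct points. In each term all variables lie in $\Lambda$, except at most one, which is integrated against $a$. The compensation formula now shows that

$$
F(\gamma_t)-\int_0^tLF(\gamma_u)\,du\quad\text{is an }(\mathcal F_t)\text{-martingale}. \tag{4}
$$

A tuple appears when its last member is born, and disappears when one of its members dies. Distinguishing whether the killer belongs to the tuple, we get

$$
\begin{aligned}
LF(\gamma)={}&\sum_i\sum_{\mathbf x^i\in\gamma^{[n-1]}}\int b(x_i)f(\mathbf x)\,dx_i-\sum_{\mathbf x\in\gamma^{[n]}}V(\mathbf x)f(\mathbf x)\\
&-\sum_{(\mathbf x,y)\in\gamma^{[n+1]}}f(\mathbf x)\sum_i a(x_i-y).
\end{aligned}
$$

Taking expectations in (4) gives

$$
\int f\,(k_t-k_s)^{(n)}=\int_s^t\!\int f\,(L^\Delta k_u)^{(n)}\,du. \tag{5}
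$$

On $[0,T]$, $k_t$ is bounded in $\mathcal K_R$ with $R=R_T$. Taking the supremum over $\|f\|_{L^1}\le1$ in (5) shows that $k_t$ is Lipschitz in $\mathcal K_{2R}$. So $L^\Delta k_t$ is continuous in $\mathcal K_{4R}$, and (5) says that $k_t=k_0+\int_0^tL^\Delta k_u\,du$ in that space. Hence $k_t$ is a continuously differentiable solution of (1).

### Step 4. Uniqueness and continuity

We first note that every continuous curve $w:[0,T]\to\mathcal K$ is bounded in some $\mathcal K_R$. The numbers $s_n=\sup_t\|w_t^{(n)}\|$ are finite, since the coordinate maps are continuous. Suppose that $s_n^{1/n}\to\infty$ along an infinite set $J$ of indices with $s_n>0$. Then the seminorm $\sup_{n\in J}s_n^{-1/2}\|k^{(n)}\|$ is continuous on every $\mathcal K_R$, and so on $\mathcal K$. But it is unbounded on the compact set $w([0,T])$, a contradiction.

We now treat two cases together.

- For uniqueness, let $w$ be the difference of two solutions starting at $k_0$, and let $Y_n=\{0\}$.
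- For continuity, let $w=k$ and $Y_n=C_b(X^n)$, with $Y_0=\mathbb R$.

In both cases $Y_n$ is a closed subspace of $L^\infty(X^n)$. We must show that $u_n(t)=\operatorname{dist}(w_t^{(n)},Y_n)$ vanishes. We know that $u_0\equiv0$, that $u_n(0)=0$, and that $u_n\le DR^n$ on $[0,T]$ for some $D$ and some $R\ge1$.

For fixed $n$ the function $V$ is bounded, so (1) gives

$$
w_t^{(n)}=e^{-tV}w_0^{(n)}+\int_0^te^{-(t-s)V}(Aw_s)^{(n)}\,ds .
$$

Multiplication by $e^{-tV}$ is a contraction that preserves $Y_n$. The two parts of $A$ have norms at most $n\|b\|$ and $n\langle a\rangle$, and map $Y_{n-1}$ and $Y_{n+1}$ into $Y_n$. For the integral part, substitute $y=x_i-z$ and use dominated convergence. With $c=1+\|b\|+\langle a\rangle$, it follows that

$$
u_n(t)\le cn\int_0^t\max\big(u_{n-1}(s),u_{n+1}(s)\big)\,ds .
$$

Since $\frac n{j+1}\binom{n+j}{j}=\binom{n+j}{j+1}$, induction on $j$ yields

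$$
u_n(t)\le DR^n\binom{n+j-1}{j}(cRt)^j\qquad(n\ge1,\ j\ge0).
$$

The binomial coefficient is a polynomial in $j$. Letting $j\to\infty$ gives $u_n(t)=0$ for $t\le1/(2cR)$. Finitely many repetitions, with the same constants, cover $[0,T]$. As $T$ is arbitrary, Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

Let $N$ count the particles in a ball of radius $r$. Each of them dies at rate at least $\alpha(N-1)$. Therefore

$$
\begin{aligned}
LN^n&\le\|b\||B_0|\big((N+1)^n-N^n\big)-\alpha N(N-1)\big(N^n-(N-1)^n\big)\\
&\le c_n-\kappa N^{n+1},
\end{aligned}
$$

where $\kappa=\alpha/2$ and $c_n>0$ does not depend on the ball. The second inequality holds because the polynomial on the first line has leading term $-\alpha nN^{n+1}$.

The function $N^n$ is a linear combination of the falling factorials of $N$, so (4) applies to it. For $H\in\mathcal F_s$ of positive probability, put $v(t)=\mathbb E[N(\gamma_t)^n\mid H]$. On $[s,\infty)$ this function is locally absolutely continuous, and Jensen's inequality gives

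$$
v'\le c_n-\kappa v^{1+1/n}\quad\text{a.e.} \tag{6}
$$

Take $s=0$ and $H$ the whole sample space. Then

$$
\mu_t(N^n)\le\max\big\{\mu_0(N^n),\,(c_n/\kappa)^{n/(n+1)}\big\}.
$$

Since $k_0\in\mathcal K$, the right side is bounded uniformly over the balls. Covering $\Lambda$ by finitely many of them proves the theorem. ∎

## 4. Proof of Theorem 3

### The upper bound

Write $\mathbb E_s$ and $\mathbb P_s$ for conditioning on $\mathcal F_s$. The function $g(u)=\sqrt{c_1/\kappa}+1/(\kappa u)$ satisfies $g'\ge c_1-\kappa g^2$ and $g(0+)=\infty$. Comparison with (6) for $n=1$ gives $v(s+1)\le g(1)$ for every $H$. Thus, for every $z\in X$,

$$
\mathbb E_s|\gamma_{s+1}\cap B_z|\le g(1)\quad\text{a.s.} \tag{7}
$$

**Lemma.** *There is $\varepsilon>0$ such that, for every $s\ge0$, almost surely every $x\in\gamma_s$ satisfies*

$$
\mathbb P_s(x\notin\gamma_{s+3})\ge\varepsilon h(x).
$$

*Proof.* Condition on $\mathcal F_s$ and fix $x\in\gamma_s$. Its own clock shows that the probability is at least $1-e^{-m(x)}\ge m(x)/(1+\|m\|)$. It remains to bound the probability below by a constant times $(\int_{B_x}\sqrt b)^2$.

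Let $W=B_x\times(s+1,s+2]$. Let $Z$ consist of $\gamma_{s+1}$ and the immigrants born during $(s+1,s+3]$ outside the space-time window $W$. Then $Z$ is independent of the immigration in $W$. Put

$$
\lambda(y)=1+\|a\|+m(y)+\sum_{z\in Z}a(y-z).
$$

We have

$$
\int_{B_x}\sum_{z\in Z}a(y-z)\,dy=\int a(w)\,|Z\cap B_{x-w}|\,dw .
$$

By (7), the expected count on the right is at most $g(1)+2\|b\||B_0|$. Hence $\mathbb E_s\int_{B_x}\lambda\le K$, where $K$ is a constant independent of $x$ and $s$.

With probability $\exp(-\int_{B_x}b)\,b(y)\,dy$, the window $W$ contains exactly one immigrant, located in $dy$. During its first unit of life it can be killed only by its own clock or by a member of $Z$. Consider the event that it shoots at $x$ within this unit, before its own clock rings or any member of $Z$ shoots at it.

Given $\mathcal F_{s+1}$ and all immigration, the relevant clocks are independent, with total rate $q=a(x-y)+m(y)+\sum_{z\in Z}a(y-z)$. So the event has conditional probability

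$$
a(x-y)\,\frac{1-e^{-q}}q\ge\frac\alpha{1+q}\ge\frac\alpha{\lambda(y)} .
$$

On this event $x$ is dead by time $s+3$. By the Cauchy–Schwarz inequality,

$$
\mathbb P_s(x\notin\gamma_{s+3})\ge\alpha e^{-\|b\||B_0|}\,\mathbb E_s\int_{B_x}\frac b\lambda
\ge\frac{\alpha e^{-\|b\||B_0|}}K\Big(\int_{B_x}\sqrt b\Big)^2 .
$$

This proves the lemma. ∎

Decrease $\varepsilon$ so that $\varepsilon h\le1$, and put $p(\mathbf x)=\varepsilon\max_i h(x_i)$. By the lemma, a tuple $\mathbf x$ alive at time $s$ survives to time $s+3$ with conditional probability at most $1-p(\mathbf x)$. Every other tuple alive at time $s+3$ contains immigrants born during $(s,s+3]$, and this immigration is independent of $\gamma_s$. Hence, almost everywhere,

$$
k_{s+3}(\mathbf x)\le(1-p(\mathbf x))\,k_s(\mathbf x)+\sum_{I\ne\emptyset}k_s(\mathbf x_{I^c})\prod_{i\in I}3b(x_i). \tag{8}
$$

We argue by induction on $n$, starting from $k_t^{(0)}=1$. On $S^n$ we have $b(x_i)\le Mp(\mathbf x)/\varepsilon$. By the induction hypothesis, the sum in (8) is therefore at most $D_np(\mathbf x)$ on $S^n$, with $D_n$ independent of $s$.

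Enlarge $D_n$ so that $k_s^{(n)}\le D_n$ for $s\le3$. If $k_s^{(n)}\le D_n$ on $S^n$, then (8) gives $k_{s+3}^{(n)}\le(1-p)D_n+pD_n=D_n$ there. So the bound holds at all times.

Finally, $h$ is continuous and strictly positive on $\operatorname{supp}b$. It is thus bounded away from zero on compact subsets of $\operatorname{supp}b$, which verifies the condition for compact $S$. In the other three listed cases, $h$ is bounded away from zero on all of $\operatorname{supp}b$. This proves part 1.

### The counterexample

Take $m=0$, $\gamma_0=\emptyset$, and

$$
a(z)=(1-|z|)_+,\qquad b(x)=\sum_{j\ge1}\big(1-j|x-z_j|\big)_+,\qquad z_j=(4j,0,\dots,0).
$$

All the standing assumptions hold, and the initial correlation functions are continuous. Put $\beta(x)=\int_{|y-x|<1}b(y)\,dy$. By Theorem 2, the expected number of living particles in a unit ball is at most a constant $K_1$, for all centres and all times.

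An immigrant born at $(x,s)$ is alive at time $t$ if both of the following occur.

- No immigrant lands at distance less than $1$ from $x$ during $(s,t]$.
- For each $y\in\gamma_{s-}$ with $|x-y|<1$, the particle $x$ shoots at $y$ before $y$ shoots at $x$.

Indeed, only such a $y$ could then kill $x$ by time $t$. If it did, $x$ would have been alive at its own earlier shot at $y$, so $y$ would already be dead.

Let $N$ be the number of these $y$. Since $a$ is even, the two events have joint conditional probability $e^{-\beta(x)(t-s)}2^{-N}$ given the past. Sum over immigrants by the compensation formula, and use Jensen's inequality $\mathbb E\,2^{-N}\ge2^{-K_1}$. This gives

$$
k_t^{(1)}(x)\ge2^{-K_1}\,b(x)\int_0^te^{-\beta(x)u}\,du .
$$

Both sides are continuous, so the inequality holds everywhere. Since $b(z_j)=1$ and $\beta(z_j)\to0$, we obtain

$$
\liminf_{j\to\infty}k_t^{(1)}(z_j)\ge2^{-K_1}t .
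$$

Different bumps of $b$ are out of each other's range, so their populations are independent. Thus $k_t^{(2)}(z_i,z_j)=k_t^{(1)}(z_i)\,k_t^{(1)}(z_j)$ for $i\ne j$. Part 2 follows with $c=2^{-K_1}$. ∎
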